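\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{qAlph}{Question}
\renewcommand{\theqAlph}{\Alph{qAlph}}
\newtheorem{thmAlph}[qAlph]{Theorem}
\newtheorem{corAlph}[qAlph]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\fp}{\mathbf F_p}
\DeclareMathOperator{\Spec}{Spec}

\title[Kodaira vanishing and ordinary surfaces]{Ordinary surfaces on which Kodaira vanishing fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

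\begin{document}

\begin{abstract}
In every characteristic $p>0$ we construct smooth projective surfaces which are ordinary in the sense of Bloch and Kato, and on which the Kodaira vanishing theorem fails. The failure can be arranged for any prescribed power of an ample line bundle, and for odd $p$ the crystalline cohomology of the surfaces is torsion-free. The main step is a version of Kawamata's covering lemma which preserves ordinarity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. By a \emph{surface} we mean a smooth, connected, projective surface over $k$. A surface $X$ is \emph{ordinary} if Frobenius acts bijectively on $H^1(X,\Ocal_X)$ and $H^2(X,\Ocal_X)$. This paper answers the following question in the negative.

\begin{qAlph}\label{q-main}
Let $X$ be an ordinary surface and $L$ an ample divisor on $X$. Is $H^1(X,\Ocal_X(-L))=0$?
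\end{qAlph}

We first explain why a positive answer was conceivable, and then what the existing counterexamples to Kodaira vanishing say about it.

\subsection*{Motivation I: Frobenius and vanishing}
Kodaira vanishing holds on a surface which lifts to $W_2(k)$ \cite{DI}. It also follows from splitting conditions on Frobenius; see \cite{IY,YZ} for recent results of this kind. Ordinarity is the cohomological counterpart of such conditions, and for abelian and K3 surfaces it is equivalent to Frobenius splitting \cite{JR}. Unlike Frobenius splitting, it is shared by many surfaces of general type, such as the general complete intersections \cite{Ill}. This matters because, for $p\geq5$, Kodaira vanishing on surfaces can fail only in general type \cite{Muk}.

Ordinarity does imply a large part of the vanishing theorem. Question~\ref{q-main} has a positive answer whenever $L$ is \emph{effective} (Proposition~\ref{prop-effective}). The mechanism is the link between Kodaira vanishing and Frobenius on $H^1(X,\Ocal_X)$, which goes back to Mumford \cite{Mum}.

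\subsection*{Motivation II: Earlier counterexamples}
The surfaces of Raynaud \cite{Ray} and Mukai \cite{Muk} are uniruled, and are fibered over curves which carry a special exact differential \cite{Tan}. To our knowledge, no surface violating Kodaira vanishing has been shown to be ordinary. In dimension at least six, Lauritzen and Rao \cite{LR} found counterexamples which are iterated projective bundles, hence ordinary. Their nonvanishing group is $H^{n-1}(\Ocal(-L))$, where $n$ is the dimension, so they do not bear on Question~\ref{q-main}.

The closest earlier results concern pairs. Langer \cite{Lan} showed that the logarithmic Bogomolov vanishing theorem fails on the blow-up of $\PP^2$ at its points over a finite field. Cascini and Tanaka \cite{CT} showed that Kawamata--Viehweg vanishing for $\QQ$-divisors fails on the same surface. That surface is ordinary, but it lifts to $W_2(k)$ and so satisfies Kodaira vanishing.

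\subsection*{The results}

\begin{thmAlph}\label{th-main}
For every prime $p$ and every integer $m\geq1$ there are a surface $Y$ and an ample divisor $A$ on $Y$ such that:
\begin{enumerate}[(a)]
\item\label{main-ord} $Y$ is ordinary, $K_Y$ is ample and $H^1(Y,\Ocal_Y)=0$.
\item\label{main-fail} $H^1(Y,\Ocal_Y(-mA))\neq0$ and $H^0(Y,\Omega^1_Y(-pmA))\neq0$.
\item\label{main-num} $A$ is numerically equivalent to an effective divisor.
\item\label{main-forms} If $p$ is odd, then $H^0(Y,\Omega^1_Y)=0$.
\end{enumerate}
\end{thmAlph}

By \eqref{main-num}, the effectivity hypothesis in Proposition~\ref{prop-effective} cannot even be weakened to a numerical one. For odd $p$, the other usual cohomological hypotheses do not restore vanishing either:

\begin{corAlph}\label{cor-main}
The surface $Y$ does not lift to $W_2(k)$. If $p$ is odd, then the crystalline cohomology of $Y$ is torsion-free and vanishes in odd degrees, the Hodge--de Rham spectral sequence degenerates at $E_1$, and the Newton and Hodge polygons coincide.
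\end{corAlph}

The standard passage from $\QQ$-divisors to integral divisors is Kawamata's covering lemma \cite{Kaw}. It gives no information about Frobenius on $H^2(\Ocal)$ of the cover, a space which is very large. We replace it with the following statement. Admissible pairs are introduced in Definition~\ref{def-adm}; they are ordinary pairs with enough ordinary fibrations.

\begin{thmAlph}[Theorem~\ref{th-cover}]\label{th-intro-cover}
Let $(X,D)$ be an admissible pair and $N$ a power of $2$. There is a finite, surjective, separable morphism $\pi:Y\to X$ from an ordinary surface $Y$ such that $\pi^*D=ND'$, with $D'$ a simple normal crossings divisor.
\end{thmAlph}

This holds for all $p$, including $p=2$. The cover is a tower of covers of degree four, each of which moves in a flat family over an affine space. The most degenerate member of the family is singular, but there Frobenius can be written down: it acts as on a direct sum of ideal sheaves of ordinary nodal curves. Hence the general member is ordinary.

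\subsection*{Outline}
\S\ref{sec-review} collects the facts we need on ordinarity and exact differentials. The covering theorem is stated in \S\ref{sec-cover} and reduced there to the extraction of one square root, which is carried out in \S\ref{sec-step}. In \S\ref{sec-example} we apply it to the plane over $\fp$ and prove Theorem~\ref{th-main} and Corollary~\ref{cor-main}.

\section{Review of ordinarity and exact differentials}\label{sec-review}

\subsection{Ordinary schemes}
Write $F$ for the absolute Frobenius. We need ordinarity for singular schemes too.

\begin{definition}\label{def-ord}
A projective $k$-scheme $Z$ of dimension at most two is \underline{ordinary} if $F$ acts bijectively on $H^i(Z,\Ocal_Z)$ for all $i$.
\end{definition}

For a surface $X$, let $B^j_X\subset F_*\Omega^j_X$ be the sheaf of locally exact forms. Bloch and Kato \cite[\S7]{BK} call $X$ ordinary if $H^i(X,B^j_X)=0$ for all $i,j$. This agrees with Definition~\ref{def-ord}. Indeed, the sequence
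\begin{equation}\label{eq-B}
0\to\Ocal_X\to F_*\Ocal_X\to B^1_X\to0
\end{equation}
shows that Definition~\ref{def-ord} amounts to $H^*(X,B^1_X)=0$. Applying $\mathcal Hom(-,\omega_X)$ to \eqref{eq-B} identifies $B^2_X$ with $\mathcal Hom(B^1_X,\omega_X)$, so Serre duality takes care of $B^2_X$.

\begin{lemma}\label{lem-open}
Let $f:\mathcal Z\to T$ be a flat projective morphism to a $k$-variety, with fibers of dimension at most two. The points of $T(k)$ with ordinary fiber form an open set.
\end{lemma}

\begin{proof}
The complex $K=Rf_*\Ocal_{\mathcal Z}$ is perfect and commutes with base change. Frobenius induces a map $F_T^*K\to K$, whose derived fiber at $t\in T(k)$ is the linearization of Frobenius on $R\Gamma(\mathcal Z_t,\Ocal)$. The cone of this map is perfect, so its derived fibers vanish on an open set.
\end{proof}

We abbreviate ``simple normal crossings'' to \emph{snc}. An snc divisor is reduced. Smooth divisors may be disconnected or empty.

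\begin{lemma}\label{lem-ideal}\
\begin{enumerate}[(a)]
\item An snc divisor on a surface is ordinary if all its components are.
\item If $Z'$ is a closed subscheme of $Z$ and both are ordinary, then $F$ acts bijectively on the cohomology of the ideal sheaf of $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finite reduced schemes are ordinary. Apply the five lemma to the normalization sequence in (a), and to $0\to\mathcal I_{Z'}\to\Ocal_Z\to\Ocal_{Z'}\to0$ in (b).
\end{proof}

\subsection{Exact differentials (\cite{Tan,Muk})}
Let $L$ be an ample divisor on a surface $X$. Tensor \eqref{eq-B} with $\Ocal_X(-L)$. Since $H^0(X,\Ocal_X(-pL))=0$, one gets
\begin{equation}\label{eq-tango}
H^0(X,B^1_X(-L))=\ker\bigl(F:H^1(X,\Ocal_X(-L))\to H^1(X,\Ocal_X(-pL))\bigr).
\end{equation}
The next lemma is Tango's criterion, as extended by Mukai \cite[Theorem~1]{Muk}.

\begin{lemma}\label{lem-tango}
Suppose $f\in k(X)$ and $df$ is a nonzero section of $\Omega^1_X(-pL)$. Then $H^1(X,\Ocal_X(-L))\neq0$.
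\end{lemma}

\begin{proof}
If $t$ is a local equation of $L$, then $t^{-p}df=d(t^{-p}f)$ is regular, closed and killed by the Cartier operator. It is therefore a local section of $B^1_X$. So $df$ is a nonzero element of the left side of \eqref{eq-tango}.
\end{proof}

The following well-known fact is included for comparison with Theorem~\ref{th-main}.

\begin{proposition}\label{prop-effective}
If $X$ is ordinary and $L$ is ample and effective, then $H^1(X,\Ocal_X(-L))=0$.
\end{proposition}

\begin{proof}
For all $e\geq0$ one has $H^0(B^1_X(-p^eL))\subset H^0(B^1_X)=0$. By \eqref{eq-tango}, $H^1(\Ocal_X(-L))$ injects into $H^1(\Ocal_X(-p^eL))$, which vanishes for large $e$.
\end{proof}

\section{The covering theorem}\label{sec-cover}

\subsection{Admissible pairs}

\begin{definition}\label{def-adm}
Let $X$ be a surface and $D$ an snc divisor on $X$.
\begin{enumerate}[(a)]
\item The pair $(X,D)$ is \underline{ordinary} if $X$ and all components of $D$ are ordinary.
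\item The pair $(X,D)$ is \underline{admissible} if there are surjective morphisms $f_1,\dots,f_r:X\to\PP^1$ and smooth scheme-theoretic fibers $F_i$ of $f_i$, such that $\sum F_i$ is ample, $D+\sum F_i$ is snc, and $(X,D+\sum F_i)$ is ordinary.
\end{enumerate}
\end{definition}

The fibers of the $f_i$ need not be connected. They supply ordinary curves of arbitrarily large degree:

\begin{lemma}\label{lem-fibers}
In the situation of \textnormal{Definition~\ref{def-adm}(b)}, put $D^+=D+\sum F_i$. For every $n\geq1$ there are $A_1,A_2\in|n\sum F_i|$ such that $D^++A_1+A_2$ is snc and $(X,D^++A_1+A_2)$ is ordinary.
\end{lemma}

\begin{proof}
Let $F'$ be a general fiber of $f_j$. Since $f_j$ is flat and projective and $F_j$ is smooth and ordinary, so is $F'$ (Lemma~\ref{lem-open}). Let $C$ be a component of $D^+$. If $f_j$ is constant on $C$, then $F'$ misses $C$. Otherwise $C$ is transverse to $F_j$, so $f_j|_C$ is separable and $C$ is transverse to $F'$. Moreover $F'$ avoids the nodes of $D^+$. Hence $(X,D+F')$ is admissible, with the same $f_i$ and $F_i$. Repeat this $2n$ times for each $j$.
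\end{proof}

\subsection{The result}

\begin{theorem}\label{th-cover}
Let $(X,D)$ be admissible, with $D=D_1+\dots+D_l$ and each $D_j$ smooth. Let $N$ be a power of $2$. Then there are an admissible pair $(Y,D'_1+\dots+D'_l)$ and a finite, surjective, separable morphism $\pi:Y\to X$ such that:
\begin{enumerate}[(a)]
\item $D_j'$ is smooth and $\pi^*D_j=ND'_j$ for all $j$.
\item $K_Y$ is ample and $H^1(Y,\Ocal_Y)=H^1(X,\Ocal_X)$.
\item If $p$ is odd, then $H^0(Y,\Omega^1_Y)=H^0(X,\Omega^1_X)$.
\end{enumerate}
\end{theorem}

We deduce it from the next proposition, whose proof occupies \S\ref{sec-step}.

\begin{proposition}\label{prop-step}
Let $(X,D)$ be admissible and let $\Gamma$ be a smooth divisor with $0\leq\Gamma\leq D$. There are a surface $X'$, a finite separable morphism $\pi:X'\to X$ of degree four and a smooth divisor $\Gamma'$ on $X'$ such that:
\begin{enumerate}[(a)]
\item\label{step-adm} $\pi^*\Gamma=2\Gamma'$, the divisor $\pi^*C$ is smooth for each component $C$ of $D-\Gamma$, and $(X',\Gamma'+\pi^*(D-\Gamma))$ is admissible.
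\item\label{step-h1} $H^1(X',\Ocal_{X'})=H^1(X,\Ocal_X)$. If $\Gamma=0$, then $K_{X'}$ is ample.
\item\label{step-forms} If $p$ is odd, then $H^0(X',\Omega^1_{X'})=H^0(X,\Omega^1_X)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th-cover}]
For $j=1,\dots,l$ in turn, apply Proposition~\ref{prop-step} $\log_2N$ times, each time with $\Gamma$ the reduced preimage of $D_j$. These preimages stay smooth by \eqref{step-adm}. Finish with one application in which $\Gamma=0$.
\end{proof}

\section{Extracting a square root}\label{sec-step}

\subsection{Notation}\label{sec-notation}
Let $(X,D)$ and $\Gamma$ be as in Proposition~\ref{prop-step}, and let $F_i$ and $D^+$ be as in Lemma~\ref{lem-fibers}. Put $H=n\sum F_i$. By Serre vanishing and duality, we may fix $n$ so large that $2H+\Gamma$ is very ample, $K_X+2H$ is ample, and
\begin{equation}\label{eq-serre}
H^i(X,\Ocal_X(-jH-e\Gamma))=0,\qquad H^0(X,\Omega^1_X(\log\Gamma)(-jH-e\Gamma))=0
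\end{equation}
for $i\in\{0,1\}$, $1\leq j\leq4$ and $e\in\{1,2\}$. Choose $A_1,A_2\in|H|$ as in Lemma~\ref{lem-fibers}. Let $a_1,a_2\in H^0(X,\Ocal_X(H))$ and $s\in H^0(X,\Ocal_X(\Gamma))$ be equations of $A_1$, $A_2$ and $\Gamma$. Our covers are parametrized by the affine space
\[
T=k\oplus H^0(X,\Ocal_X(2H+\Gamma))^{\oplus2},\qquad\tau=(c,h_1,h_2)\in T.
\]

\subsection{The family of covers}
Let $\Spec R\subset X$ be an open set on which $\Ocal_X(H)$ and $\Ocal_X(\Gamma)$ are trivialized. Let $\widetilde R$ be the quotient of $R[z,y_1,y_2]$ by the relations
\begin{equation}\label{eq-cover}
z^2=s,\qquad y_1^2+a_1zy_1=h_1,\qquad y_2^2+(a_2z+cy_1)y_2=h_2.
\end{equation}
It is free of rank eight over $R$. Grade it by $\ZZ/2$, with $z,y_1,y_2$ odd. The even part $R'$ is free over $R$, with basis
\[
1,\qquad u_1=zy_1,\qquad u_2=zy_2,\qquad w=y_1y_2.
\]
A change of trivializations multiplies $s$, $a_i$, $h_i$ by units $\epsilon$, $\nu$, $\epsilon\nu^2$. After adjoining a square root of $\epsilon$ to $R$, the relations \eqref{eq-cover} are preserved by scaling $z$ by $\sqrt\epsilon$ and $y_i$ by $\nu\sqrt\epsilon$. This scales $u_i$ by $\epsilon\nu$ and $w$ by $\epsilon\nu^2$, so the isomorphism of even parts is defined over $R$. The rings $R'$ therefore glue to a finite flat morphism $\pi:X_\tau\to X$ with
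\begin{equation}\label{eq-push}
\pi_*\Ocal_{X_\tau}=\Ocal_X\oplus\Ocal_X(-H-\Gamma)^{\oplus2}\oplus\Ocal_X(-2H-\Gamma).
\end{equation}

For a component $C$ of $D^+-\Gamma$, put $C_\tau=X_\tau\times_XC$. Let $\Gamma_\tau\subset X_\tau$ be the closed subscheme whose ideal is the even part of $z\widetilde R$. It is the flat double cover of $\Gamma$ given by
\begin{equation}\label{eq-gamma}
w^2+ch_1w=h_1h_2.
\end{equation}
As $\tau$ varies, the schemes $X_\tau$, $C_\tau$ and $\Gamma_\tau$ form flat projective families over $T$.

\subsection{Ordinarity}

\begin{lemma}\label{lem-ordinary}
For $\tau$ in a dense open subset of $T$, the schemes $X_\tau$, $\Gamma_\tau$ and all the $C_\tau$ are ordinary.
\end{lemma}

\begin{proof}
Since $T$ is irreducible, Lemma~\ref{lem-open} reduces us to finding one ordinary member in each family.

Take $\tau=0$. Then \eqref{eq-cover} gives $u_i^2=-sa_iu_i$ and $w^2=sa_1a_2w$, whence
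\[
u_i^p=(-sa_i)^{p-1}u_i,\qquad w^p=(sa_1a_2)^{p-1}w.
\]
So Frobenius preserves each of the four summands of \eqref{eq-push}. The $\Ocal_X$-linear maps $u_i\mapsto-sa_i$ and $w\mapsto sa_1a_2$ commute with Frobenius. They identify the last three summands with the ideal sheaves of
\[
\Gamma+A_1,\qquad\Gamma+A_2,\qquad\Gamma+A_1+A_2.
\]
These are snc divisors with ordinary components on the ordinary surface $X$. By Lemma~\ref{lem-ideal}, $X_0$ is ordinary.

Because $D^++A_1+A_2$ is snc, the same three divisors cut out finite reduced subschemes of $C$. Restricting the computation to $C$ shows that $C_0$ is ordinary.

For the last family take $\tau=(1,h_1,0)$, where $h_1$ has simple zeros on $\Gamma$. Then \eqref{eq-gamma} reads $w^2=-h_1w$. So $\pi_*\Ocal_{\Gamma_\tau}$ is, compatibly with Frobenius, the direct sum of $\Ocal_\Gamma$ and the ideal of these zeros. Hence $\Gamma_\tau$ is ordinary.
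\end{proof}

\subsection{Smoothness}

\begin{lemma}\label{lem-smooth}
Fix $c\neq0$ and let $(h_1,h_2)$ be general. Then $X_\tau$ is a surface, $\pi$ is separable and $\pi^*\Gamma=2\Gamma_\tau$. The curves $\Gamma_\tau$ and $C_\tau$ are smooth, and their sum is snc.
\end{lemma}

\begin{proof}
\textbf{1) Points over $\Gamma$.}
We claim that $\Gamma_\tau$ is smooth, and \'etale over the finite set $\Gamma\cap(D^+-\Gamma)$. If $p$ is odd, the discriminant of \eqref{eq-gamma} is $h_1(c^2h_1+4h_2)$. It is a product of two general sections of a very ample line bundle, so its zeros on $\Gamma$ are simple and avoid that set. If $p=2$, equation \eqref{eq-gamma} is \'etale where $h_1\neq0$. The zeros of $h_1$ on $\Gamma$ are simple, and avoid both that set and the zeros of $h_2$. At these points \eqref{eq-gamma} is an Eisenstein equation. This proves the claim.

Let $x\in X_\tau$ lie over $\Gamma$. Since $h_1$ and $h_2$ have no common zero on $\Gamma$, the relations \eqref{eq-cover} show that $y_j^2\in R'$ is a unit at $x$ for some $j$. Near $x$, the odd part of $\widetilde R$ is then generated by $y_j$. The ideal of $\Gamma_\tau$ is thus generated by $t=z/y_j$, and $s=t^2y_j^2$. By flatness $s$ is not a zero divisor. So $\Gamma_\tau$ is a Cartier divisor and $\pi^*\Gamma=2\Gamma_\tau$. As $\Gamma_\tau$ is smooth, $X_\tau$ is smooth at $x$.

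If $\pi(x)$ also lies on a component $C$ of $D^+-\Gamma$, then a local equation of $C$ restricts to a uniformizer of $\Gamma$, hence to one of $\Gamma_\tau$. So $C_\tau$ is smooth and transverse to $\Gamma_\tau$ at $x$.

\medskip\noindent
\textbf{2) Points over $X\setminus\Gamma$.}
Trivialize $\Ocal_X(\Gamma)$ by $s$. Then $X_\tau$ is cut out in the total space of $\Ocal_X(H)^{\oplus2}$ by
\[
g_1=u_1^2+a_1u_1-h_1,\qquad g_2=u_2^2+(a_2+cu_1)u_2-h_2.
\]
Let $Z$ be one of the following: the open set $X\setminus\Gamma$, a curve $C\setminus\Gamma$, a node of $D^+$ outside $\Gamma$, or a chosen point outside $D^++A_1$. Then $Z$ is smooth and irreducible of dimension $d\leq2$, and $a_1$ does not vanish identically on it. We show that $\pi^{-1}(Z)$ is smooth.

Let $W$ be the total space of $\Ocal_X(H)^{\oplus2}|_Z$, of dimension $d+2$. The matrix
\[
J=\frac{\partial(g_1,g_2)}{\partial(u_1,u_2)}=
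\begin{pmatrix}2u_1+a_1&0\\cu_2&2u_2+a_2+cu_1\end{pmatrix}
\]
does not depend on $(h_1,h_2)$. Its determinant is not identically zero on $W$, even if $p=2$. So $J$ has rank one on a set of dimension at most $d+1$. If $J=0$, then $u_2=0$ and $u_1=-a_2/c$, so this happens on a set of dimension at most $d$.

Fix a point of $W$. Since $2H+\Gamma$ is very ample, varying $(h_1,h_2)$ prescribes arbitrarily the values of $g_1,g_2$ at this point, together with the $2\times d$ matrix of their derivatives along $Z$. Consider the pairs $(h_1,h_2)$ for which the point is a singular point of $\pi^{-1}(Z)$.
\begin{itemize}
\item If $J$ has rank two, there are none.
\item If $J$ has rank one, they have codimension $d+2$.
\item If $J=0$, they have codimension $2$ when $d\leq1$, and $3$ when $d=2$.
\end{itemize}
In the last two cases the codimension exceeds the dimension of the set of points in question. Hence $\pi^{-1}(Z)$ is smooth for general $(h_1,h_2)$.

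This gives the smoothness and transversality assertions over $X\setminus\Gamma$, and shows that $\pi$ is \'etale over some point. Finally $X_\tau$ is connected, by \eqref{eq-serre} and \eqref{eq-push}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-step}}
The open set of Lemma~\ref{lem-ordinary} meets some slice $\{c=c_0\}$ with $c_0\neq0$. So there is a point $\tau$ satisfying the conclusions of both Lemmas~\ref{lem-ordinary} and~\ref{lem-smooth}. Put $X'=X_\tau$ and $\Gamma'=\Gamma_\tau$.

The pair $(X',\Gamma'+\pi^*(D^+-\Gamma))$ is ordinary. The divisors $\pi^*F_i$ are smooth fibers of the maps $f_i\circ\pi$, and their sum is ample because $\pi$ is finite. This proves \eqref{step-adm}.

The first assertion of \eqref{step-h1} follows from \eqref{eq-serre} and \eqref{eq-push}. If $\Gamma=0$, then $X'$ is the zero scheme of a section of $\Ocal(2H)^{\oplus2}$ on the total space of $\Ocal_X(H)^{\oplus2}$. By adjunction $K_{X'}=\pi^*(K_X+2H)$, which is ample.

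For \eqref{step-forms}, assume $p$ is odd. Let $\Xcal\to X$ be the stack of square roots of $\Gamma$. It is the smooth Deligne--Mumford stack given locally by the quotient of $\{z^2=s\}$ by $z\mapsto-z$. Put $M=\Ocal_\Xcal(H+\frac12\Gamma)$. The functions $z,y_1,y_2$ have no common zero on $\Spec\widetilde R$, so the simultaneous change of their signs acts freely there. Thus \eqref{eq-cover} exhibits $X'$ as the zero locus of a section of $(M^{2})^{\oplus2}$ on the total space of $M^{\oplus2}$.

Let $\Ecal$ be the restriction to $X'$ of the cotangent bundle of this total space, and let $\Gcal$ be the pullback of $\Omega^1_\Xcal$. There are exact sequences
\begin{gather*}
0\to\pi^*\Ocal_X(-2H-\Gamma)^{\oplus2}\to\Ecal\to\Omega^1_{X'}\to0,\\
0\to\Gcal\to\Ecal\to\Ocal_{X'}(-\pi^*H-\Gamma')^{\oplus2}\to0.
\end{gather*}
By \eqref{eq-serre} and \eqref{eq-push}, the first term of the first sequence has no $H^1$. The last term of the second sequence has no sections. So every global $1$-form on $X'$ comes from $H^0(X',\Gcal)$.

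Since $dz=\frac z2\cdot\frac{ds}s$, the sheaf $\Gcal$ is the kernel of the residue map $\pi^*\Omega^1_X(\log\Gamma)\to\Ocal_{\Gamma'}$. By \eqref{eq-serre} and \eqref{eq-push} again, every section of $\pi^*\Omega^1_X(\log\Gamma)$ is pulled back from $X$. If its residue vanishes on $\Gamma'$, then it vanishes on $\Gamma$, and the form is regular on $X$. So $H^0(X,\Omega^1_X)\to H^0(X',\Omega^1_{X'})$ is surjective. It is injective because $\pi$ is separable. \qed

\section{The counterexamples}\label{sec-example}

\subsection{The plane over $\fp$}
Let $S$ be the blow-up of $\PP^2_k$ at its $p^2+p+1$ points defined over $\fp$, as in \cite{Lan,CT}. Let $E$ be the sum of the exceptional curves and $\Delta$ the sum of the strict transforms of the $\fp$-rational lines. Two such lines meet in a rational point, so $\Delta$ is smooth. Let $\ell$ be the pullback of a general line, and put $P=(p+1)\ell-E$. Each rational point lies on $p+1$ rational lines. Therefore
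\begin{equation}\label{eq-classes}
Q:=\Delta+(p+1)E-(p^2+p+1)\ell\sim0,\qquad\text{that is,}\qquad\Delta\sim(p+1)P-p\ell.
\end{equation}

\begin{lemma}\label{lem-plane}
For all rational $a,b>0$, the $\QQ$-divisor $aP+b\ell$ is ample. The pair $(S,\Delta+E+\ell)$ is admissible.
\end{lemma}

\begin{proof}
The forms $x_i^px_j-x_ix_j^p$ generate the ideal sheaf of the rational points, so $|P|$ is base point free. It has degree one on each exceptional curve. The base point free class $\ell$ has positive degree on all other curves. Hence a multiple of $aP+b\ell$ defines a finite morphism.

Projection from each rational point gives a morphism $f_i:S\to\PP^1$. General fibers $F_i$ form, together with $\Delta+E+\ell$, an snc divisor with rational components. Their sum is linearly equivalent to $P+p^2\ell$, so it is ample. Finally, $S$ and $\PP^1$ are ordinary, since their structure sheaves have no higher cohomology.
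\end{proof}

\subsection{An exact form}
Put
\begin{equation}\label{eq-Z}
Z=(p-1)\Delta+(p^2-p)E-(p^3-p^2)\ell\ \sim\ (p-1)P.
\end{equation}
That $\Omega^1_S(\log\Delta)$ contains a big line bundle is Langer's observation \cite{Lan}. We need such a line bundle which is generated by an exact form. A Dickson invariant provides one.

\begin{lemma}\label{lem-form}
There is $f\in k(S)$ such that $df$ is a nonzero section of $\Omega^1_S(\log\Delta)(-Z)$.
\end{lemma}

\begin{proof}
Write $v_j=(x_0^{p^j},x_1^{p^j},x_2^{p^j})$ and $\delta=\det(v_0,v_1,v_2)$. Up to a nonzero scalar, the Moore determinant $\delta$ is the product of the equations of the rational lines. By Cramer's rule,
\[
v_3=\delta^{p-1}v_0+\beta v_1+\gamma v_2
\]
for rational functions $\beta$ and $\gamma=\det(v_0,v_1,v_3)/\delta$. The function $\gamma$ is homogeneous of degree $p^3-p^2$ and invariant under $GL_3(\fp)$. Differentiate this identity, using $dv_j=0$ for $j\geq1$, and apply $\det(v_0,v_1,-)$. The result is
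\[
d\gamma=-\delta^{p-2}\omega,\qquad\omega=\det(v_0,v_1,dv_0).
\]
Let $\lambda$ be a linear form defining $\ell$, and put $f=\gamma/\lambda^{p^3-p^2}$. In the chart $v_0=(1,x,y)$,
\[
df=-\frac{\delta^{p-2}}{\lambda^{p^3-p^2}}\,\omega,\qquad\omega=(x^p-x)\,dy-(y^p-y)\,dx\neq0.
\]

It suffices to check the lemma at the generic point of each prime divisor of $S$. The formula for $df$ holds in every $\fp$-rational chart, so only the components of $\Delta$ and $E$ need attention. By symmetry we may take these to be the line $y=0$ and the exceptional curve over the origin.

Along $y=0$, the form $\omega$ is $y$ times a logarithmic form, and $\delta$ vanishes to order one. This gives the coefficient $p-1$ of $\Delta$. On the blow-up of the origin, put $y=xt$. Then
\[
\omega=x^2(x^{p-1}-1)\,dt+x^p(t-t^p)\,dx
\]
is divisible by $x^2$, and $\delta$ is divisible by $x^{p+1}$. This gives the coefficient $(p-2)(p+1)+2=p^2-p$ of $E$.
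\end{proof}

\subsection{Proof of Theorem~\ref{th-main} and Corollary~\ref{cor-main}}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Put $B=\frac1{pm}\bigl(Z-\frac14\Delta\bigr)$. By \eqref{eq-classes} and \eqref{eq-Z},
\[
pmB\sim_\QQ\frac{3p-5}4\,P+\frac p4\,\ell,
\]
so $B$ is ample by Lemma~\ref{lem-plane}.

Since $(p+1)P\sim\Delta+p\ell$, the multiple of $Q$ which cancels the coefficient of $E$ in $B$ leaves positive coefficients on $\Delta$ and $\ell$. Increasing this multiple slightly, we find $\theta\in\ZZ[\frac12]$ such that $B+\theta Q$ has positive coefficients on all three of $\Delta$, $E$ and $\ell$. Ampleness is an open condition. So there is a combination $A_0$ of $\Delta$, $E$, $\ell$ with coefficients in $\ZZ[\frac12]$, close to $B$, such that
\[
A_0\leq B,\qquad A_0\text{ is ample},\qquad A_0+\theta Q\geq0.
\]

Let $N\geq4$ be a power of $2$ such that $NA_0$ and $N\theta$ are integral. Apply Theorem~\ref{th-cover} to $(S,\Delta+E+\ell)$ and $N$, and let $\pi:Y\to S$ be the resulting cover. Since $S$ is rational, $Y$ satisfies \eqref{main-ord} and \eqref{main-forms}.

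The divisor $A=\pi^*A_0$ is integral and ample. It is numerically equivalent to the integral effective divisor $\pi^*(A_0+\theta Q)$, which proves \eqref{main-num}.

Write $\pi^*\Delta=N\Delta'$, and let $f$ be as in Lemma~\ref{lem-form}. The form $d(\pi^*f)$ is nonzero because $\pi$ is separable. Logarithmic forms pull back to logarithmic forms, so it is a section of
\[
\Omega^1_Y(\log\Delta')(-\pi^*Z)\subset\Omega^1_Y(\Delta'-\pi^*Z).
\]
Now $pmA\leq\pi^*Z-\frac N4\Delta'\leq\pi^*Z-\Delta'$. Hence $d(\pi^*f)$ is a nonzero section of $\Omega^1_Y(-pmA)$. Lemma~\ref{lem-tango}, with $L=mA$, completes the proof of \eqref{main-fail}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
By \cite[Corollaire~2.8]{DI}, a smooth projective variety of dimension $n$ which lifts to $W_2(k)$ satisfies $H^i(\Ocal(-L))=0$ for $L$ ample and $i<\min(n,p)$. So $Y$ does not lift.

Let $p$ be odd. By Theorem~\ref{th-main} and Serre duality, $H^j(Y,\Omega^i_Y)=0$ whenever $i+j$ is odd. Thus the Hodge--de Rham spectral sequence degenerates, and de Rham cohomology vanishes in odd degrees. The exact sequences
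\[
0\to H^i_{\rm cris}(Y/W)/p\to H^i_{\rm dR}(Y)\to H^{i+1}_{\rm cris}(Y/W)[p]\to0
\]
for odd $i$ then show that crystalline cohomology vanishes in odd degrees and is torsion-free. An ordinary variety with torsion-free crystalline cohomology has equal Newton and Hodge polygons \cite[Proposition~7.3]{BK}.
\end{proof}

\subsection{Concluding remarks}
All the choices above are made in nonempty Zariski open sets. Taking $k=\overline{\mathbf F}_p$, one therefore obtains examples over finite fields.

For $p=2$, the proof of Proposition~\ref{prop-step}\eqref{step-forms} breaks down, because $ds/s$ becomes regular along $\Gamma'$. We make no claim about crystalline torsion in that characteristic.

\end{document}
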